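# The weight category of the Nappi–Witten vertex operator algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babichenko, Kawasetsu, Ridout and Stewart classified the simple relaxed highest-weight modules of the Nappi–Witten vertex operator algebra $\mathsf H_4$. We remove the relaxed highest-weight hypothesis: a simple weak module with one nonzero finite-dimensional weight space is a spectral flow of one of their modules. We then determine the whole category of weight modules with finite-dimensional weight spaces in terms of four explicit algebras. This gives all extensions between simple modules, the representation type of every block, and an answer to a projectivity question of Adamović and Babichenko. Finally, we describe arbitrary simple weak modules in terms of Weyl algebras of finite rank.

## 1. Results

### 1.1 Setting

The affine Nappi–Witten algebra $\widehat{\mathfrak h}$ at level 1 has generators $E_n,F_n,I_n,J_n$ ($n\in\mathbb Z$) with nonzero brackets
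$$[E_m,F_n]=I_{m+n}+m\delta_{m+n,0},\quad [J_m,E_n]=E_{m+n},\quad [J_m,F_n]=-F_{m+n},\quad [J_m,I_n]=m\delta_{m+n,0}.\tag{1}$$
A *module* means a weak $\mathsf H_4$-module, that is, a representation of (1) in which each vector is killed by all modes of large index. Write $X(z)=\sum X_nz^{-n-1}$. The Virasoro field is
$$T={:}EF{:}+{:}IJ{:}-\tfrac12\partial I-\tfrac12{:}II{:},$$
and $[L_0,X_n]=-nX_n$.

A *weight space* is the intersection of a joint eigenspace of $I_0,J_0$ with a generalised eigenspace of $L_0$. As in [BKRS], let $\mathcal W$ be the category of modules that are direct sums of finite-dimensional weight spaces. We assume neither finite length nor a lower bound on $L_0$.

The *spectral flow* $\sigma^\ell M$ is the space $M$ with $E_n,F_n,I_n,J_n$ acting as $E_{n+\ell},F_{n-\ell},I_n+\ell\delta_{n,0},J_n$. It replaces $L_0$ by $L_0+\ell J_0$, so it preserves $\mathcal W$.

Consider a vector $v\neq0$ killed by all positive modes, with $I_0v=iv$ and $J_0v=jv$. By [BKRS], each of the following conditions determines a unique simple module containing such a vector, and this module lies in $\mathcal W$.

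- $\mathcal L_{i,j}$, for $i\ne0$: the condition is $E_0v=0$.
- $\mathcal E_{i,[j];h}$, for $h\notin i(j+\mathbb Z)$: the condition is $(F_0E_0+I_0J_0)v=hv$. This module depends on $j$ only through $[j]=j+\mathbb Z$.

In [BKRS], $\mathcal L_{i,j}$ is written $\mathcal L^+_{i,j}$ and $\mathcal E_{0,[j];h}$ is written $\mathcal R_{0,[j];h}$. The vacuum module is $\sigma^{-1}\mathcal L_{1,0}$.

### 1.2 Previous results

Bao, Jiang and Pei [BJP] classified the simple highest-weight modules and gave a Wakimoto realisation. Jiang and Wang [JW] classified simple modules subject to additional conditions; I know that paper only at second hand.

The main results of [BKRS] are the classification of the simple *relaxed highest-weight* modules (their Theorem 6) and the characters of these modules. They note that spectral flow produces further simple objects of $\mathcal W$, but do not show that there are no others.

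Adamović and Babichenko [AB] realised the relaxed modules by inverse Hamiltonian reduction. They also constructed logarithmic modules whose Loewy diagrams are analogous to those of the projective weight modules of $L_k(\mathfrak{sl}_2)$. They expect these to be projective in some category of weight modules.

For comparison, simple weight modules at nonzero level were classified for affine Kac–Moody algebras in [FT], and the blocks for admissible $L_k(\mathfrak{sl}_2)$ were found in [ACK]. Those results do not cover $\widehat{\mathfrak h}$.

### 1.3 New results

**Theorem A.** *A simple module with at least one nonzero finite-dimensional weight space is isomorphic to exactly one of*
$$\sigma^\ell\mathcal L_{i,j}\quad(i\ne0),\qquad \sigma^\ell\mathcal E_{i,[j];h}\quad(h\notin i[j]),\qquad \ell\in\mathbb Z.$$
*In particular, these are all the simple objects of $\mathcal W$.*

To describe the whole category, put
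$$\Gamma=\mathbb C\langle a,b\rangle/(a^2,b^2),\qquad \Pi=\mathbb C[x,y].$$
Both are $\mathbb Z$-graded, with $\deg a=\deg x=1$ and $\deg b=\deg y=-1$. Grade $\mathbb C[t]$ by the trivial group, and grade a tensor product by the product of the grading groups. A *representation* of such an algebra is a graded module $V=\bigoplus_gV_g$ on which $t$, $ab+ba$ and $xy$ (those that are present) act locally nilpotently.

**Theorem B.** *Every object of $\mathcal W$ is a direct sum of objects from the following blocks, and there are no nonzero morphisms between different blocks. In each row, $c$ and $k$ run over $\mathbb Z$ and the other parameters are fixed.*

| Type | Simple objects | Condition | Algebra |
|---|---|---|---|
| I | $\sigma^\ell\mathcal E_{i,[j];h}$ | $i\notin\mathbb Z$ or $i=0$ | $\mathbb C[t]$ |
| II | $\sigma^{-c}\mathcal L_{i+c,\,j+c}$ | $i\notin\mathbb Z$ | $\Gamma$ |
| III | $\sigma^\ell\mathcal E_{i,[j];\,h+ik}$ | $i\in\mathbb Z\setminus\{0\}$ | $\mathbb C[t]\otimes\Pi$ |
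| IV | $\sigma^{-c}\mathcal L_{i+c,\,j+k}$ with $c\ne-i$ | $i\in\mathbb Z$ | $\Gamma\otimes\Pi$ |

*The simple objects $S_g$ of a block are indexed by the grading group. The block is equivalent to the category of those representations $V$ for which $\bigoplus_gS_g\otimes V_g$ has finite-dimensional weight spaces. The module corresponding to $V$ has the same character as this sum.*

*In types I and II the condition on $V$ just says that each $V_g$ is finite-dimensional. In all types, modules of finite length correspond to finite-dimensional representations.*

For $S=\sigma^\ell\mathcal L_{i,j}$, put $S^\pm=\sigma^{\ell\mp1}\mathcal L_{i\pm1,j\pm1}$. If $i\pm1=0$, put instead $S^\pm=\sigma^{\ell\mp2}\mathcal L_{i\pm2,j\pm1}$.

**Corollary.**

1. *For simple $S,S'$, the space $\operatorname{Ext}^1_{\mathcal W}(S,S')$ has dimension at most 1. It is nonzero exactly in the following cases.*
   - *$S=\sigma^\ell\mathcal E_{i,[j];h}$, and either $S'=S$, or $i\in\mathbb Z\setminus\{0\}$ and $S'=\sigma^\ell\mathcal E_{i,[j];h\pm i}$.*
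   - *$S=\sigma^\ell\mathcal L_{i,j}$, and either $S'=S^\pm$, or $i\in\mathbb Z$ and $S'=\sigma^\ell\mathcal L_{i,j\pm1}$.*
2. *A block of type I has one indecomposable of each finite length. Blocks of type II are tame, and their indecomposables of finite length are string and band modules. Blocks of types III and IV are wild.*
3. *Every simple object is the head of finite-length modules on which $L_0$ has arbitrarily large Jordan blocks. No nonzero module of finite length is projective in $\mathcal W$, or in its finite-length subcategory.*
4. *For $\mu\in\mathbb C^\times$, let $\mathcal W^\mu\subset\mathcal W$ be the full subcategory defined in each block by those of the relations $t=x=y=0$, $ba=\mu ab$ that apply. It is closed under subquotients and contains all simple objects. In $\mathcal W^\mu$:*
   - *each $\sigma^\ell\mathcal E_{i,[j];h}$ is projective and injective;*
   - *each $S=\sigma^\ell\mathcal L_{i,j}$ has a projective cover $P^\mu(S)$, which is also injective, with head $S$, middle layer $S^-\oplus S^+$ and socle $S$.*

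   *Every object of $\mathcal W$ with this Loewy diagram is isomorphic to $P^\mu(S)$ for a unique $\mu$.*

Part 4 establishes the projectivity expected in [AB] for every module with this diagram. Part 3 shows that the category in question cannot be $\mathcal W$ itself.

The last theorem makes no assumption on weights. For $i\in\mathbb C$ and $r\ge0$, let $\mathcal S_{i,r}$ be the category of modules on which $I_0=i$, each $I_n$ with $n>r$ is locally nilpotent, and, if $r>0$, $I_r$ is bijective.

Let $\mathcal D$ be the Weyl algebra on $p_k,q_k$ ($k\geq1$) with $[p_k,q_l]=\delta_{kl}$, and let $\mathcal D_n$ be generated by the first $n$ pairs. A $\mathcal D$-module is *smooth* if each vector is killed by almost all $p_k$. Let $\mathfrak e$ be the Euclidean Lie algebra, with $[C,x]=x$, $[C,y]=-y$, $[x,y]=0$. Put
$$R_{i,r}=\begin{cases}\mathbb C[C]&r=0,\ i\notin\mathbb Z,\\ U(\mathfrak e)&r=0,\ i\in\mathbb Z,\\ \mathbb C[C]\otimes\mathbb C\langle s^{\pm1},\partial_s\rangle&r>0.\end{cases}$$

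**Theorem C.**

1. *$\mathcal S_{i,r}$ is equivalent to the category of smooth $R_{i,r}\otimes\mathcal D$-modules. Its simple objects correspond to the modules $X\otimes\mathbb C[q_k:k>n]$, where $n\geq 0$ and $X$ is a simple $R_{i,r}\otimes\mathcal D_n$-module. For a given $n$, the object determines $X$.*
2. *Every simple module is either a simple object of some $\mathcal S_{i,0}$, or the unique simple submodule of a simple object of some $\mathcal S_{i,r}$ with $r>0$. The module determines $i$, $r$ and that object.*

Theorem C is a reduction rather than a list, since simple modules over Weyl algebras of higher rank are not classified. For $r>0$, I do not determine which simple objects contain a simple submodule.

### 1.4 Credit for methods

The change of fields in §2 inverts the quasi-free-field realisation of Kiritsis and Kounnas [KK] (see also [DK]), in the manner of Lepowsky–Wilson $Z$-algebras [LW]. Describing weight modules over Weyl algebras by quivers is a known technique [BBF, FGM]; the version needed here is proved in §4. Section 6 inverts the Wakimoto realisation of [BJP] and uses localisation as Block did [Bl].

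## 2. Removing the Heisenberg fields

We call operators $(p_k,q_k)$ *Weyl pairs* if $[p_k,q_l]=\delta_{kl}$ and $[p_k,p_l]=[q_k,q_l]=0$. The first lemma is the standard algebraic Stone–von Neumann theorem.

**Lemma 1.** *Let $(p_k,q_k)$ be Weyl pairs on a space $M$. Suppose that each $p_k$ is locally nilpotent and that each vector is killed by almost all $p_k$. Then multiplication $\mathbb C[q_k]\otimes\bigcap_k\ker p_k\to M$ is bijective.*

*Proof.* In multi-index notation, $\pi=\sum_\beta(-q)^\beta p^\beta/\beta!$ is a finite sum on each vector, and $p_k\pi=0=\pi q_k$. The inverse map is $v\mapsto\sum_\alpha q^\alpha\otimes\pi(p^\alpha v)/\alpha!$. ∎

Let $\mathcal H$ be the algebra generated by the $I_n,J_n$ with $n\ne0$, and let $\Phi=\mathbb C[I_{-n},J_{-n}:n>0]$ be its Fock module. For $i\in\mathbb C$, let $\mathcal Z_i$ be the algebra generated by $J_0$ and $x_m,y_m$ ($m\in\mathbb Z$), whose only nonzero commutators are
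$$[x_m,y_m]=m+i,\qquad [J_0,x_m]=x_m,\qquad [J_0,y_m]=-y_m .$$
An $\mathcal H\otimes\mathcal Z_i$-module is *smooth* if each vector is killed by $I_n,J_n,x_n,y_{-n}$ for $n\gg0$. A module of either kind is *regular* if every $I_n$ with $n>0$ is locally nilpotent. Put
$$G(z)=\exp\Big(\sum_{n>0}\frac{I_{-n}}nz^n\Big)\exp\Big(-\sum_{n>0}\frac{I_n}nz^{-n}\Big),\quad e(z)=\sum_m x_mz^{-m-1},\quad f(z)=\sum_m y_mz^{m-1}.$$

**Proposition 2.** *The formulas $E(z)=G(z)e(z)$ and $F(z)=G(z)^{-1}f(z)$ identify regular modules on which $I_0=i$ with regular smooth $\mathcal H\otimes\mathcal Z_i$-modules. The two structures have the same submodules and morphisms. Moreover,*
$$L_0=\sum_{n>0}(I_{-n}J_n+J_{-n}I_n)+iJ_0+\frac{i(1-i)}2+\sum_{m<0}x_my_m+\sum_{m\ge0}y_mx_m.\tag{2}$$

*Proof.* A *field* is a linear map $M\to M((z))$. If two fields $u(z),u'(w)$ commute, then $u(z)u'(w)v\in M[[z,w]][z^{-1},w^{-1}]$, so $u(z)u'(z)$ is again a field.

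On a regular module, the second exponential in $G(z)^{\pm1}$ is a polynomial in $z^{-1}$ on each vector. So $G(z)^{\pm1}$ are fields. They commute with $E,F,I$, and hence $e=G^{-1}E$ and $f=GF$ are fields. Put $\bar I(z)=I(z)-i/z$. Then
$$\partial G=\bar IG,\qquad [J_0,G]=0,\qquad [J_m,G(z)]=z^mG(z)\quad(m\ne0).$$
Since $[J_m,E(z)]=z^mE(z)$ and $[J_m,F(z)]=-z^mF(z)$, the fields $e,f$ commute with $\mathcal H$ and have the required commutators with $J_0$. Clearly $[e(z),e(w)]=[f(z),f(w)]=0$.

Let $\delta=\sum_m z^{-m-1}w^m$. The first relation in (1) reads $[E(z),F(w)]=(\partial_w+I(w))\delta$. Therefore
$$[e(z),f(w)]=G(z)^{-1}\Big(\partial_w+\frac iw\Big)\big(G(w)\delta\big)=\Big(\partial_w+\frac iw\Big)\delta,$$
which says $[x_m,y_n]=(m+i)\delta_{mn}$. The same computations, read backwards, give (1) on a regular smooth $\mathcal H\otimes\mathcal Z_i$-module. On each vector, each set of modes is given by finite expressions in the other set. Hence submodules and morphisms agree.

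For (2), multiply $E(z)F(w)=G(z)G(w)^{-1}e(z)f(w)$ by $(z-w)^2$ and use the commutators above:
$$1+(z-w)I(w)+(z-w)^2{:}E(z)F(w){:}=G(z)G(w)^{-1}\Big(1+(z-w)\frac iw+(z-w)^2{:}e(z)f(w){:}\Big).$$
Applying $\frac12\partial_z^2$ at $z=w$ gives
$${:}EF{:}={:}ef{:}+\frac iw\bar I+\frac12(\partial\bar I+\bar I^2).$$
Thus $T={:}ef{:}+{:}IJ{:}+\frac{i(1-i)}{2w^2}$, and (2) is the coefficient of $w^{-2}$. ∎

We record three consequences.

**(a)** By (2), $[L_0,x_m]=-mx_m$ and $[L_0,y_m]=my_m$.

**(b)** Spectral flow does not change $G$. So on $\sigma^\ell M$, the operators $I_0,x_m,y_m$ act as $i+\ell,\ x_{m+\ell},\ y_{m+\ell}$.

**(c)** Let $v$ be killed by all $I_n,J_n$ with $n>0$. On the joint kernel of the $I_n$ with $n>0$, the fields $G(z)^{\pm1}$ are power series with constant term 1. Hence $E_nv=F_nv=0$ for all $n>0$ if and only if $x_nv=y_{-n}v=0$ for all $n>0$. In that case $E_0v=x_0v$ and $F_0E_0v=y_0x_0v$.

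## 3. Finite-dimensional weight spaces, and Theorem A

The following lemma is how finite-dimensionality constrains a module.

**Lemma 3.** *Let $U$ be a finite-dimensional weight space of a module $M$. Let $u$ be an operator that commutes with $J_0$ and with all $I_m$, $m\ge0$. Suppose $[L_0,u]=-nu$ for an integer $n>0$. Then $u^kU=0$ for $k\gg0$.*

*Proof.* For large $k$ we have $I_{kn}U=0$. If $v\in U$, then $J_{-kn}u^kv\in U$. Hence
$$0=I_{kn}J_{-kn}u^kv=kn\,u^kv+J_{-kn}u^kI_{kn}v=kn\,u^kv.\qquad∎$$

Fix $i$ and put $\Lambda=\mathbb Z\setminus\{-i\}$. For $m\in\Lambda$, put $d_m=x_m/(m+i)$ and $N_m=y_md_m$. The $(d_m,y_m)$ are Weyl pairs, so
$$y_m^kd_m^k=N_m(N_m-1)\cdots(N_m-k+1),\qquad d_m^ky_m^k=(N_m+1)\cdots(N_m+k).\tag{3}$$
If $i\in\mathbb Z$, put $x=x_{-i}$ and $y=y_{-i}$. Otherwise put $x=y=0$. In both cases $xy$ is central in $\mathcal Z_i$.

For a smooth $\mathcal Z_i$-module $\Omega$ and $\nu\in\mathbb C^\Lambda$, let $\Omega_{j,h,\nu}$ be the subspace on which $J_0=j$ and on which $xy-h$ and all $N_m-\nu_m$ are locally nilpotent. If this space is nonzero, smoothness gives
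$$\nu_m=0\ \text{ for } m\gg0,\qquad \nu_m=-1\ \text{ for } m\ll0.\tag{4}$$
Let $\varepsilon_m$ be the $m$-th unit vector. By (3) with $k=1$,
$$y_m:\Omega_{j,h,\nu}\to\Omega_{j-1,h,\nu+\varepsilon_m}\ \text{ is bijective if }\nu_m\ne-1.\tag{5}$$

Put $\tilde\nu_m=\nu_m$ for $m\ge0$ and $\tilde\nu_m=\nu_m+1$ for $m<0$. The *charge* of $\Omega_{j,h,\nu}$ is
$$\theta=j+\sum_{m\in\Lambda}\tilde\nu_m.$$
It is preserved by $d_m$ and $y_m$ for $m\in\Lambda$. The operator $x$ raises it by 1, and $y$ lowers it by 1.

Call $\nu$ *allowed* if it satisfies (4) and there is $c\in\Lambda$ such that
$$\nu_m\in\mathbb Z_{<0}\ \ (m<c),\qquad \nu_c\notin\mathbb Z_{<0},\qquad \nu_m\in\mathbb Z_{\ge0}\ \ (m>c).$$
For $0\le\operatorname{Re}\lambda<1$, the *chamber* $K(c,\lambda)$ is the set of allowed $\nu$ with this $c$ and with $\nu_c\in\lambda+\mathbb Z$. Its *base point* $\nu^{c,\lambda}$ has entries $-1$, $\lambda$, $0$ for $m<c$, $m=c$, $m>c$ respectively. The steps $\nu\leftrightarrow\nu+\varepsilon_m$ with $\nu_m\neq-1$ stay inside a chamber and connect any two of its points.

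Call $\Omega$ *allowed* if it is the sum of the spaces $\Omega_{j,h,\nu}$, and every nonzero one has $\nu$ allowed, with $\nu\in K(1-i,0)$ when $h\ne0$.

**Proposition 4.** *Let $I_0$ act on $M$ by $i$. Suppose that either $M\in\mathcal W$, or $M$ is simple and has a nonzero finite-dimensional weight space. Then $M$ is regular, and $M\cong\Phi\otimes\Omega$ for an allowed $\mathcal Z_i$-module $\Omega$.*

*If $M$ is simple, then $xy$ is a scalar, the $N_m$ are simultaneously diagonalisable, and only one chamber occurs.*

*Proof.* In both cases $M$ is generated by its finite-dimensional weight spaces. By Lemma 3, each of these is killed by a power of $I_n$ and by a power of $J_n$, for every $n>0$.

Since $(\operatorname{ad}I_n)^2=0$ on $\widehat{\mathfrak h}$, the vectors killed by a power of $I_n$ form a submodule. So $M$ is regular and Proposition 2 applies. Since $(\operatorname{ad}J_n)^2$ kills the generators of $\mathcal H\otimes\mathcal Z_i$, the same argument now shows that $J_n$ is locally nilpotent. Lemma 1 gives $M\cong\Phi\otimes\Omega$, where $\Omega$ is the joint kernel of the $I_n,J_n$ with $n>0$. As a $\mathcal Z_i$-module, $M$ is a sum of copies of $\Omega$, so it suffices to show that $M$ is allowed.

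The commuting operators $xy$ and $N_m$ preserve any finite-dimensional weight space $U$. They split it into joint generalised eigenspaces. Let $v\ne0$ lie in one of these, with eigenvalues $h$ and $\nu$.

Suppose that $m\ne n$, $\nu_m\notin\mathbb Z_{\ge0}$ and $\nu_n\notin\mathbb Z_{<0}$. By (3), $(x_my_n)^kv\ne0$ for all $k$. Since $[L_0,x_my_n]=-(m-n)x_my_n$, Lemma 3 forces $m<n$. Taking for $n$ the least index $c$ with $\nu_c\notin\mathbb Z_{<0}$, we see that $\nu$ is allowed.

If $h\ne0$, then $xy$ is invertible on this generalised eigenspace, so the index $-i$ can play the role of either $m$ or $n$. This gives $\nu_m\in\mathbb Z_{\ge0}$ for $m>-i$ and $\nu_m\in\mathbb Z_{<0}$ for $m<-i$. That is, $\nu\in K(1-i,0)$. This finishes the case $M\in\mathcal W$.

Now let $M$ be simple, and choose $v\in U$ to be a joint eigenvector. As $v$ generates $M$, we have $xy=h$ on $M$. Also $M$ is spanned by joint eigenvectors, and the eigenvalues of $N_m$ lie in $\nu_m+\mathbb Z$.

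Suppose $\nu_m\in\mathbb Z$. Then one of the products in (3) kills $v$ for large $k$, so one of $d_m,y_m$ is not injective. The vectors killed by a power of that operator form a submodule, so it is locally nilpotent on $M$. By (3), the eigenvalues of $N_m$ then lie all in $\mathbb Z_{\ge0}$ or all in $\mathbb Z_{<0}$. Hence only the chamber of $\nu$ occurs in $M$. ∎

**Proof of Theorem A.** Let $M$ be simple with a nonzero finite-dimensional weight space. The central element $I_0$ acts by a scalar $i$. By Proposition 4, $M=\Phi\otimes\Omega$, where $\Omega$ is simple and supported on one chamber $K(c,\lambda)$, and $xy=h$.

If $h=0$, then $x=y=0$. Indeed, $\ker x$ is a submodule and $xy=0$, so one of $x,y$ vanishes. Say $y=0$; the other case is symmetric. If the charge $\theta$ occurs, the vectors with charge in $\theta+\mathbb Z_{>0}$ span a proper submodule, which must be zero. So $x=0$ as well, and only one charge occurs.

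By (5), there is a nonzero vector $v\in\Omega_{j,h,\nu^{c,\lambda}}$ for some $j$. Every step that leaves the chamber kills $v$. Thus, for $m\in\Lambda$, we have $x_mv=0$ if $m>c$ and $y_mv=0$ if $m<c$. If $\lambda=0$, then also $x_cv=0$. Now (b) and (c) give
$$M\cong\begin{cases}\sigma^{-c}\mathcal L_{i+c,\,j}&h=0,\ \lambda=0,\\ \sigma^{-c}\mathcal E_{i+c,[j];\,(i+c)(\lambda+j)}&h=0,\ \lambda\ne0,\\ \sigma^{i}\mathcal E_{0,[j];h}&h\ne0.\end{cases}\tag{6}$$

Conversely, each set of parameters in Theorem A has exactly one expression of the form (6), with $j$ taken modulo $\mathbb Z$ in the last case. By (b) and (c), the corresponding module contains a vector with the eigenvalues $j,h,\nu^{c,\lambda}$ just described. The scalars $i$ and $h$, the chamber, and the charge (modulo $\mathbb Z$ if $h\ne0$) are isomorphism invariants, and they determine the parameters. So the list is irredundant. ∎

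The finiteness hypothesis cannot be dropped. Take $i\notin\mathbb Z$ and $X=\mathbb Z_{<0}\cup\{1\}$. The Fock module $\Phi\otimes\mathbb C[x_m\ (m\in X),\ y_m\ (m\notin X)]$ is simple and is a sum of weight spaces. It has $\nu_0\ge0>\nu_1$, so it is not on the list.

## 4. Allowed modules over the Weyl algebra

Let $A$ be the algebra generated by the $d_m,y_m$ with $m\in\Lambda$. Only the order on $\Lambda$ matters in this section, so we relabel $\Lambda$ as $\mathbb Z$.

Consider $A$-modules $\Omega=\bigoplus_\nu\Omega_\nu$, where $\Omega_\nu$ is a joint generalised eigenspace of the $N_m$ and only allowed $\nu$ occur. They are automatically smooth: for fixed $\nu$ and $m\gg0$, neither $\nu-\varepsilon_m$ nor $\nu+\varepsilon_{-m}$ is allowed. Since $A$ shifts $\nu$ by integer vectors, the category of these modules splits into the following parts:

- $\mathcal A_{c,\lambda}$ for $\lambda\ne0$, consisting of the modules supported on $K(c,\lambda)$;
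- $\mathcal A_0$, consisting of the modules supported on $\bigcup_cK(c,0)$.

**Proposition 5.**

1. *$\mathcal A_{c,\lambda}$ is equivalent to the category of representations of $\mathbb C[t]$, via $V=\Omega_{\nu^{c,\lambda}}$ and $t=N_c-\lambda$.*
2. *$\mathcal A_0$ is equivalent to the category of representations of $\Gamma$, via $V_c=\Omega_{\nu^{c,0}}$, $a|_{V_c}=d_c$ and $b|_{V_{c+1}}=y_c$.*

*Proof.* We first check that the functor in case 2 is well defined. We have $\nu^{c,0}-\varepsilon_c=\nu^{c+1,0}$, so $a$ and $b$ have the right degrees. On $V_c$ we have $a^2=d_cd_{c+1}=0$, because $\nu^{c,0}-\varepsilon_{c+1}$ is not allowed. Similarly $b^2=0$. On $V_c$, the commuting operators $ba=N_c$ and $ab=N_{c-1}+1$ are locally nilpotent.

*The inverse functor.* Given a representation $V$, define operators $a_m,b_m,t_m$ on $V$ as follows.

- In case 1, put $a_m=b_m=0$ and $t_m=\delta_{mc}t$.
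- In case 2, let $a_m$ be $a$ on $V_m$ and zero on the other components. Let $b_m$ be $b$ on $V_{m+1}$ and zero on the other components. Put $t_m=a_mb_m+b_ma_m$.

For $m\ne n$, the product of any of $a_m,b_m,t_m$ with any of $a_n,b_n,t_n$ is zero. This follows from $a^2=b^2=0$ and the grading.

For $\nu$ in a relevant chamber, let $\Omega_\nu$ be a copy of the space attached to that chamber: $V$ in case 1, and $V_c$ for $K(c,0)$ in case 2. Write its elements as $v[\nu]$, and define
$$y_m\,v[\nu]=\begin{cases}v[\nu+\varepsilon_m]&\nu_m\ne-1,\\ (b_mv)[\nu+\varepsilon_m]&\nu_m=-1,\end{cases}\qquad d_m\,v[\nu]=\begin{cases}((\nu_m+t_m)v)[\nu-\varepsilon_m]&\nu_m\ne0,\\ (a_mv)[\nu-\varepsilon_m]&\nu_m=0.\end{cases}\tag{7}$$

These formulas make sense. The upper lines stay inside a chamber. If $a_mv\ne0$ in a lower line, then $\nu\in K(m,0)$ and $\nu-\varepsilon_m\in K(m+1,0)$. The case of $b_m$ is symmetric.

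For $v[\nu]\in\Omega_\nu$, we have $b_mv=0$ when $\nu_m=0$, and $a_mv=0$ when $\nu_m=-1$. So in all cases (7) gives
$$y_md_m=\nu_m+t_m,\qquad d_my_m=\nu_m+1+t_m\qquad\text{on }\Omega_\nu.$$
The formulas for the index $m$ depend only on $\nu_m$, and $a_m,b_m,t_m$ commute with $a_n,b_n,t_n$ for $n\ne m$. Hence operators with different indices commute. So (7) defines an object of the required category, and its associated representation is $V$.

*Every object has the form (7), naturally.* Let $\Omega$ be given. By (5), the $y_m$ are bijective inside each chamber. They commute, and a chamber contains the coordinatewise maximum of any two of its points. So they identify all the spaces $\Omega_\nu$ of a chamber with the space at the base point, independently of the path. The upper formula for $y_m$ then holds by definition.

The operator that equals $N_m-\nu_m$ on each $\Omega_\nu$ commutes with $A$. On the base space of $K(c,\lambda)$ it equals $t_m$. To see this, note that $d_m$ kills that space for $m>c$, and $y_m$ kills it for $m<c-1$, and also for $m=c-1$ when $\lambda\ne0$. For the remaining $m$, the claim is the definition of $t_m$. Hence $N_m=\nu_m+t_m$ on every $\Omega_\nu$. When $\nu_m\ne0$ we have $d_m=y_m^{-1}N_m$, which is the upper formula for $d_m$.

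Finally, consider a step that changes $\nu_m$ between $0$ and $-1$. Both of its ends are allowed only if they lie in $K(m,0)$ and $K(m+1,0)$. In that case, both ends are identified with their base spaces by the same product of operators $y_n^{\pm1}$ with $n\ne m$. These commute with $d_m$ and $y_m$, which gives the lower formulas. In all other cases both sides of the lower formulas vanish. ∎

## 5. Proofs of Theorem B and the Corollary

**Proof of Theorem B.** Decomposing under the central element $I_0$, we may assume $I_0=i$. By Propositions 2 and 4, this part of $\mathcal W$ is equivalent to the category of allowed $\mathcal Z_i$-modules $\Omega$ for which $\Phi\otimes\Omega$ has finite-dimensional weight spaces. We first describe all allowed modules. They decompose according to the generalised eigenvalue $h$ of $xy$.

Let $h=0$. An allowed module is the same as an $A$-module as in §4, together with:

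- a decomposition into $A$-submodules indexed by the charge $\theta$;
- if $i\in\mathbb Z$, commuting $A$-endomorphisms $x,y$ of charge $1,-1$, with $xy$ locally nilpotent.

Indeed, $J_0$ is recovered as $\theta-\sum\tilde\nu_m$. If $i\notin\mathbb Z$, the category splits according to $\theta$. Proposition 5 then gives the representations of $\mathbb C[t]$ and of $\Gamma$. If $i\in\mathbb Z$, it splits according to $\theta+\mathbb Z$. Transporting $x$ and $y$ through Proposition 5 gives the representations of $\mathbb C[t]\otimes\Pi$ and of $\Gamma\otimes\Pi$.

Let $h\ne0$. Only $K(1-i,0)$ occurs, so $a=b=0$. For each coset $\theta+\mathbb Z$ we obtain graded $\mathbb C[x,y]$-modules on which $xy-h$ is locally nilpotent. Here $x$ is invertible and identifies all components. What remains is one vector space with the locally nilpotent operator $t=xy-h$.

By the proof of Theorem A, the simple objects of $\mathcal W$ correspond exactly to the one-dimensional representations. Formula (6) gives the lists in the table. For type II one uses that $\sum\tilde\nu_m=-c$ at $\nu^{c,0}$.

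We now impose finiteness. By (2), $L_0$ acts on $\Omega_{j,h,\nu}$ as
$$\Big(i\theta+\frac{i(1-i)}2+h+\sum_{m\in\Lambda} m\tilde\nu_m\Big)+\Big(xy-h+\sum_{m\in\Lambda}(m+i)t_m\Big),\tag{8}$$
where we have returned to the original labels of $\Lambda$. The first bracket is a scalar and the second is locally nilpotent. By (7), the module attached to $V$ therefore has the same weight multiplicities as $\bigoplus_gS_g\otimes V_g$. This proves the stated equivalence, the character formula and the assertion about finite length.

It remains to show that $\dim V_g<\infty$ suffices in types I and II. This is clear in type I. In type II the charge is fixed, so fixing the $J_0$-eigenvalue fixes $k=\sum\tilde\nu_m$. For $\nu\in K(c,0)$,
$$\sum_mm\tilde\nu_m=ck+\sum_m(m-c)\tilde\nu_m\ \ge\ ck+\frac{c(c+1)}2,$$
because the last sum is smallest at the base point. This bound tends to $+\infty$ as $|c|\to\infty$, and $L_0$ is nonnegative on $\Phi$. By (8), only finitely many $S_c$ contribute to a given weight. ∎

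Formulas (7) and (8) also give monomial bases of the simple modules, and so recover the characters of [BKRS]. For example, the factor $1-\mathsf q^{|i|}$ in their formula for $\mathcal E_{i,[j];h}$ records that the index $-i$ is missing from $\Lambda$.

**Proof of the Corollary.**

(1) The four algebras have only quadratic relations. So $\dim\operatorname{Ext}^1(S_g,S_{g'})$ is the number of generators of degree $g'-g$. The generators $a,b$ move $c$ to the next or previous element of $\Lambda$, and change $j$ by $\pm1$ at the base point. The generators $x,y$ keep the chamber and change $j$ by $\pm1$. Now apply (6). This also shows that the blocks do not split further.

(2) Type I is the Jordan normal form.

A finite-dimensional representation of $\Gamma$ is a module over a finite truncation of the quiver $\cdots\rightleftarrows\bullet\rightleftarrows\bullet\rightleftarrows\cdots$, with $a^2=b^2=0$ and all long paths zero. The relations are monomial. At most two arrows enter or leave each vertex. Each arrow has at most one nonzero continuation on each side. So this is a string algebra. By [BR], its indecomposables are the string and band modules, and it is tame.

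An algebra with radical square zero is wild if its separated quiver has a component that is neither Dynkin nor Euclidean (see [ARS, §X.2] for the reduction to the separated quiver). Set all products of two generators to zero. Restrict to three consecutive degrees in type III, and to a $2\times3$ rectangle of degrees in type IV. In both cases the separated quiver has a component with 6 vertices and 7 edges, so the block is wild.

(3) Given $S_g$, define a representation $Q_n$ generated by a vector $v$ of degree $g$, with $x=y=0$ if these are present.

- In types I and III, take $\mathbb C[t]/(t^n)$.
- In types II and IV, take the module with basis $v,av,bav,\dots,(ba)^{n-1}v$, where $bv=0$ and $a(ba)^{n-1}v=0$.

Then $Q_n$ is uniserial with head $S_g$, and $\dim(Q_n)_g=n$. By (8), the nilpotent part of $L_0$ on $(Q_n)_g$ is a nonzero multiple of $t$ or of $ba$. So it is a Jordan block of size $n$.

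A projective object that maps onto $S_g$ must map onto every $Q_n$. This is impossible, because its component of degree $g$ is finite-dimensional.

(4) In types I and III the relations leave a semisimple category. In types II and IV they leave graded modules over $\Gamma_\mu=\Gamma/(ba-\mu ab)$, which has basis $1,a,b,ab$. The coefficient of $ab$ is a Frobenius form on $\Gamma_\mu$. So the free module of rank one generated in degree $g$ is projective and injective. It has the stated Loewy diagram, and we call it $P^\mu(S_g)$.

Conversely, let $V$ have this diagram. Then $x=y=0$ for degree reasons. Take a generator $v\in V_g$. The vectors $av$ and $bv$ are nonzero, since $S^+$ and $S^-$ occur. They are not in the socle, so $bav\ne0$ and $abv\ne0$. These last two vectors lie in the one-dimensional space $(\operatorname{rad}V)_g$. Hence $bav=\mu\,abv$ for some $\mu\ne0$, which also forces $abav=babv=0$. So $V\cong P^\mu(S_g)$. The value of $\mu$ is determined by the identity $ba=\mu ab\neq 0$ on $V$. ∎

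## 6. Proof of Theorem C

**The equivalence for $r=0$.** Apply Proposition 2 and replace $J_0$ by
$$C=J_0+\sum_{m\in\Lambda,\ m\ge0}y_md_m+\sum_{m\in\Lambda,\ m<0}d_my_m.$$
The sums are finite on each vector, so this replacement is reversible. The operator $C$ commutes with $\mathcal H$ and $A$, and satisfies $[C,x]=x$ and $[C,y]=-y$. This gives the action of $R_{i,0}$.

Lemma 1 removes the pairs $(I_n/n,J_{-n})$ with $n>0$. The remaining Weyl pairs are
$$(J_n/n,\,I_{-n})\ \ (n>0),\qquad (d_m,\,y_m)\ \ (m\in\Lambda,\ m\ge0),\qquad (y_m,\,-d_m)\ \ (m\in\Lambda,\ m<0).$$
Enumerating them gives the action of $\mathcal D$, and the smoothness conditions agree.

**The equivalence for $r>0$.** Let $M\in\mathcal S_{i,r}$, and let $\mathcal F$ be the space of fields on $M$ that commute with all $I_n$. We claim that $\nabla=\partial+I(z)$ is bijective on $\mathcal F$.

Define $G_r(z)$ like $G(z)$, but omit $I_1,\dots,I_r$. Then $G_r^{\pm1}$ are fields, multiplication by them preserves $\mathcal F$, and
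$$G_r\nabla G_r^{-1}=\partial+\sum_{n=0}^rI_nz^{-n-1}=I_rz^{-r-1}(1+B),\qquad B=I_r^{-1}\Big(z^{r+1}\partial+\sum_{n=0}^{r-1}I_nz^{r-n}\Big).$$
Since $r\ge1$, the operator $B$ strictly raises the $z$-adic order on $M((z))$. So the geometric series inverts $1+B$. The inverse commutes with all $I_n$, which proves the claim.

Define $\gamma(z)=\sum_n\gamma_nz^{-n}=\nabla^{-1}F(z)$. By the explicit form of $\nabla^{-1}$, morphisms in $\mathcal S_{i,r}$ intertwine $\gamma$.

If an operator $X$ commutes with all $I_n$, then $[X,\gamma]\in\mathcal F$ and $\nabla[X,\gamma]=[X,F]$. We apply this three times, using that $\nabla$ is injective.

- For $X=E_m$, we have $[E_m,F(z)]=\nabla z^m$. Hence $[E_m,\gamma_n]=\delta_{m+n,0}$.
- For $X=F_m$, we get $[F_m,\gamma_n]=0$.
- For $X=\gamma_m$, the previous line then gives $[\gamma_m,\gamma_n]=0$.

The field $[J_m,\gamma]$ also lies in $\mathcal F$, because $[J_m,I_n]$ is a scalar. From $[J_m,I(z)]=mz^{m-1}$ we get
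$$\nabla[J_m,\gamma]=-z^mF-mz^{m-1}\gamma=-\nabla(z^m\gamma).$$
Hence $[J_m,\gamma(z)]=-z^m\gamma(z)$.

Thus $(E,\gamma)$ is a $\beta\gamma$-system. Its current $H={:}E\gamma{:}$ satisfies the usual relations
$$[H_m,E(z)]=-z^mE(z),\qquad [H_m,\gamma(z)]=z^m\gamma(z),\qquad [H_m,H_n]=-m\delta_{m+n,0}.$$
So $J+H$ commutes with $E$ and $\gamma$, and hence with $H$. This gives $[J_m,H_n]=m\delta_{m+n,0}$. It follows that $J'=J+H-\frac12I$ commutes with $E$ and $\gamma$, and that
$$[J'_m,J'_n]=0,\qquad [J'_m,I_n]=m\delta_{m+n,0}.$$

Conversely, take fields $E,\gamma,I,J'$ with these relations. Then $E$, $I$, $F=\nabla\gamma$ and $J=J'-H+\frac12I$ satisfy (1), by the same computations read backwards. This is the Wakimoto realisation of [BJP]. Under our conditions on the $I_n$, the two constructions are mutually inverse.

Lemma 1 now removes the pairs $(I_n/n,J'_{-n})$ with $n>r$. The operators $C=J'_0$, $s=I_r$ and $\partial_s=-J'_{-r}/r$ give the action of $R_{i,r}$. The action of $\mathcal D$ comes from the remaining Weyl pairs:
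$$(E_m,\gamma_{-m})\ (m\ge0),\quad(\gamma_m,-E_{-m})\ (m>0),\quad(J'_n/n,I_{-n})\ (n>0),\quad(I_n/n,J'_{-n})\ (0<n<r).$$

**Simple objects.** In a simple smooth $R_{i,r}\otimes\mathcal D$-module, a nonzero vector is killed by all $p_k$ with $k>n$, for some $n$. These $p_k$ are then locally nilpotent on the whole module. By Lemma 1, $X\mapsto X\otimes\mathbb C[q_k:k>n]$ is an equivalence from $R_{i,r}\otimes\mathcal D_n$-modules to the smooth modules with this property. This proves part 1.

**Part 2.** Let $M$ be a simple module. It has countable dimension, so $I_0$ acts by a scalar $i$, by Dixmier's form of Schur's lemma.

For $n>0$, the vectors killed by a power of $I_n$ form a submodule. So $I_n$ is either locally nilpotent or injective. It is locally nilpotent for large $n$, because it then kills a fixed nonzero vector. If it is locally nilpotent for all $n>0$, then $M$ is a simple object of $\mathcal S_{i,0}$.

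Otherwise, let $r$ be the largest index for which $I_r$ is injective. Since $\operatorname{ad}I_r$ is locally nilpotent on the enveloping algebra, the powers of $I_r$ form an Ore set. Put $\widetilde M=M[I_r^{-1}]\supseteq M$. Every mode except $J_{-r}$ commutes with $I_r$, so $\widetilde M$ lies in $\mathcal S_{i,r}$.

Every nonzero submodule of $\widetilde M$ meets $M$ and therefore contains it. So $M$ is the unique simple submodule of $\widetilde M$. A nonzero subobject in $\mathcal S_{i,r}$ is also stable under $I_r^{-1}$, so it equals $\widetilde M$. Thus $\widetilde M$ is a simple object.

Finally, suppose that $M$ embeds in a simple object $M'$ of $\mathcal S_{i',r'}$. The action of the $I_n$ on $M$ forces $(i',r')=(i,r)$. Then $\bigcup_kI_r^{-k}M$ is a nonzero subobject of $M'$, so $M'\cong\widetilde M$. ∎
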